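\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[The diagonal centraliser of $sl(3)$ and its $E_6$ symmetry]{The diagonal centraliser of $sl(3)$ and its $E_6$ symmetry\\ from one-dimensional representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cramp\'e, Poulain d'Andecy and Vinet presented the centraliser of the diagonal $U(sl(3))$ in $U(sl(3))^{\otimes 2}$ as a quotient of a Calabi--Yau algebra, and found that the coefficients of the relations are invariant under the Weyl group of type $E_6$. Their proof relies on computer expansions in a PBW basis. Both results, with all coefficients, are proved here by hand. It is shown that the relations are determined by the one-dimensional representations supplied by the Pieri rule. The resulting scalar equations are solved with the two invariants of a binary quartic, and two descriptions of this quartic account for the $E_6$ symmetry.
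\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a proof by hand of the description of the diagonal centraliser $Z_2(sl(3))$ by generators and relations \cite[Theorem 4.1]{CPV1}, and of its $E_6$ symmetry \cite[Theorem 5.1]{CPV1}. The route is:
\[\text{symmetric powers}\ \rightsquigarrow\ \text{three scalar equations}\ \rightsquigarrow\ \text{a binary quartic}\ .\]
When one factor of a tensor product is a symmetric power of $\CC^3$, the centraliser acts by a scalar on each component. Every relation of the centraliser thus has a commutative consequence, and we show that this consequence determines the relation.

Some background may be useful. The algebra $Z_2(sl(3))$ acts on the multiplicity spaces of the Clebsch--Gordan series, and so provides the labels which the Casimir elements fail to give. Over the six Casimir elements it is generated by two elements $X$ and $Y$. In \cite{CPV1}, three relations between them, of degrees $8$, $9$ and $12$, are verified by computer in the PBW basis of an algebra with sixteen generators. A further long calculation compares their coefficients with averages over the $51840$ elements of $W(E_6)$, and the symmetry is read off from the result. The sequel \cite{CPV2} builds on this description, and we know of no other proof of it. The isomorphism with a spherical symplectic reflection algebra in \cite{ELOR} explains the type $E_6$, but does not provide the relations.

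In the proof below, the generators of $sl(3)$ are reordered only once, in degree $3$. The symmetry is obtained before any coefficient is computed. The starting point is the same as in \cite{CPV1}, namely Teranishi's description \cite{Te} of the invariants of two $3\times3$ matrices. Everything else that we quote is textbook material.

Several ingredients have antecedents. The generators, the form of the answer and the automorphism $\sigma$ of Section \ref{sec-one} come from \cite{CPV1}; we prove what we use about them. In the commutative setting, a relation with unknown coefficients is determined by evaluation at special matrices in \cite{ADS} and \cite{DD}. Domokos and Drensky \cite{DD} express it through the invariants of a plane cubic, and the pair of nilpotent matrices of Section \ref{sec-gen} occurs in their paper. The Jacobi identity is used to constrain quantisations of the $E_6$ singularity in \cite{FW}. The invariants of $W(E_6)$ appear as Weierstrass coefficients in the work of Shioda \cite{Sh}; see also \cite{ES}, where the subsystem $A_5$ orthogonal to a root is exploited. Our quartic was suggested by the six parameters of the tridiagonal matrices in \cite{CPV2}.

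The plan is the following. Section \ref{sec-gen} gives a basis of the centraliser. In Section \ref{sec-one} the one-dimensional representations are computed and shown to determine the relations. The quartic is introduced in Section \ref{sec-quartic}, where the scalar equations are solved. The two theorems are deduced in Section \ref{sec-main}, and Section \ref{sec-conc} contains closing remarks. Appendix \ref{app} converts our fundamental invariants into those chosen in \cite{CPV1}.

\section{The diagonal centraliser and its generators}\label{sec-gen}

\subsection{Notation}
Let $U=U(sl(3))$, with generators $e_{ij}$ subject to $[e_{ij},e_{kl}]=\delta_{jk}e_{il}-\delta_{li}e_{kj}$ and $e_{11}+e_{22}+e_{33}=0$. Let $\delta:U\to U\otimes U$ be the diagonal embedding and $\cZ=Z_2(sl(3))$ the centraliser of its image. We write $\{a,b\}=ab+ba$. \emph{A sum $\sum$ without a range runs over the three cyclic permutations of the indices $1,2,3$.}

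Let $\mathbf e$ be the matrix whose $(i,j)$ entry is $e_{ji}$, and put $M=\mathbf e\otimes1$ and $N=1\otimes\mathbf e$. The traces of words in $M,N$ (the polarised traces) belong to $\cZ$. The Casimir elements $K=\tr\mathbf e^2$ and $L=\tr\mathbf e^3+\frac32K$ act on a module of highest weight $(m_1-1,m_2-1)$ by
\begin{equation}\label{HC}
K=u_1^2+u_2^2+u_3^2-2,\qquad L=3u_1u_2u_3,
\end{equation}
where $u_1+u_2+u_3=0$ and $m_i=u_i-u_{i+1}$. In particular the antipode $\iota$ of $U$ fixes $K$ and changes the sign of $L$. The elements
\[
(k_1,k_2,k_3)=(K\otimes1,\ 1\otimes K,\ \delta(K)),\qquad (l_1,l_2,l_3)=(L\otimes1,\ 1\otimes L,\ -\delta(L))
\]
generate a central subalgebra $R$ of $\cZ$. We shall mostly use its generators
\[q_i=1+\tfrac12k_i,\qquad r_i=\tfrac13l_i .\]
Put $k_0=\tr MN=\frac12(k_3-k_1-k_2)$. From $\sum_i[M_{ij},M_{ki}]=3M_{kj}$ we get $\tr MNM=\tr M^2N+3k_0$, and likewise with $M,N$ exchanged. Expanding $\tr(M+N)^3$ then gives
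\begin{equation}\label{sum3}
\tr M^2N+\tr MN^2=-(r_1+r_2+r_3)-3k_0 .
\end{equation}
The remaining generators are those of \cite{CPV1}:
\begin{align*}
X&=\tfrac12(\tr M^2N-\tr MN^2)+r_1-r_2,\\
Y&=\tr M^2N^2+\tfrac32(\tr M^2N+\tr MN^2)-\tfrac1{12}k_0^2-\tfrac5{12}k_1k_2+\tfrac52k_0,\qquad Z=[X,Y].
\end{align*}
By \eqref{sum3}, $X$ and $Y$ differ from $\tr M^2N$ and $\tr M^2N^2$ by elements of $R$.

\subsection{A basis}
Degrees refer to the usual filtration of $U\otimes U$, and $\bar a$ denotes the symbol of $a$. By complete reducibility, $gr(\cZ)$ is the algebra of conjugation invariants of two traceless matrices, again denoted $M,N$. Teranishi's theorem \cite{Te} (see also the introduction of \cite{ADS}) states that the traces of
\[M^2,\ MN,\ N^2,\ M^3,\ M^2N,\ MN^2,\ N^3,\ M^2N^2\]
freely generate a polynomial algebra $\cP$, and that $gr(\cZ)$ is free over $\cP$ with basis $1$, $\tr M^2N^2MN$. Thus $\cP$ is the polynomial algebra on $\bar q_i,\bar r_i,\bar X,\bar Y$, which have degrees $2,3,3,4$.

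Let $*$ be the anti-involution of $\cZ$ induced by $e_{ij}\mapsto e_{ji}$ in both factors. On symbols it transposes $M$ and $N$, so it fixes $\cP$. It is therefore unipotent, hence trivial, on elements of degree at most $5$. So $*$ fixes $R$, $X$ and $Y$, and $Z^*=-Z$.

\begin{prop}\label{prop-basis}
\begin{enumerate}
\item[(a)] The elements $X^iY^jZ^\epsilon$, with $i,j\geq0$ and $\epsilon\in\{0,1\}$, form a basis of $\cZ$ over $R$.
\item[(b)] A $*$-fixed element of degree at most $n$ is uniquely a combination of the $\frac12\{X^i,Y^j\}$, with coefficients in $R$ of degree at most $n-3i-4j$. If it is central, it lies in $R$.
\item[(c)] The element $[X,Z]$ is $*$-fixed, and its coefficient of $Y^2$ is $-6$.
\end{enumerate}
\end{prop}

\begin{proof}
The Poisson bracket with $\tr M^2N$ is the derivation $M\mapsto[M,MN+NM]=[M^2,N]$, $N\mapsto[N,M^2]$. Its second half is the infinitesimal conjugation by $M^2$, which kills invariants. So the part of degree $6$ of $Z$ is
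\[\bar Z=\tr\bigl([M^2,N](MN^2+N^2M)\bigr)=\tr M^2NMN^2-\tr M^2N^2MN .\]
At the pair $M=E_{12}+E_{23}$, $N=E_{21}-E_{32}$, written with matrix units, we find
\begin{equation}\label{pair}
\bar q_i=\bar r_i=\bar X=0,\qquad \bar Y=-1,\qquad \bar Z=2 .
\end{equation}
So $\bar Z$ is non-zero, and it is not in $\cP$ because it is odd under $*$. As its degree is $6$, we get $gr(\cZ)=\cP\oplus\cP\bar Z$, with $*$-fixed part $\cP$. Induction on the degree gives (a) and the first claim of (b).

The Poisson brackets of $\bar X$ and $\bar Y$ with $f\in\cP$ are $\bar Z\,\partial f/\partial\bar Y$ and $-\bar Z\,\partial f/\partial\bar X$. Hence the symbol of a central $*$-fixed element involves neither $\bar X$ nor $\bar Y$, and (b) follows by induction.

Finally take $f=\bar Z^2\in\cP$. By \eqref{pair} its coefficient of $\bar Y^3$ is $-4$. Bracketing $\bar X$ with both sides shows that the symbol of $[X,Z]$ is $\frac12\partial f/\partial\bar Y$, which proves (c).
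\end{proof}

\section{One-dimensional representations and the form of the relations}\label{sec-one}

\subsection{Symmetric powers}
In the polynomial algebra $\CC[t,q_2,q_3,r_2,r_3]$, put
\begin{equation}\label{xy}
\begin{aligned}
x&=t(q_2-q_3)-\tfrac12(r_2-r_3),\\
y&=t(r_2+r_3)-\tfrac1{12}(q_2-q_3)^2+\tfrac14(t^2-\tfrac14)(t^2+\tfrac74-2q_2-2q_3).
\end{aligned}
\end{equation}

\begin{prop}\label{prop-chi}
There is an algebra morphism $\chi:\cZ\to\CC[t,q_2,q_3,r_2,r_3]$ which fixes $q_2,q_3,r_2,r_3$ and sends
\[q_1\mapsto3t^2+\tfrac14,\qquad r_1\mapsto-2t(t^2-\tfrac14),\qquad X\mapsto x,\qquad Y\mapsto y,\qquad Z\mapsto0 .\]
It is injective on elements of degree at most $4$.
\end{prop}

\begin{proof}
On the space $\mathrm{Sym}^n$ of forms of degree $n$ in $z_1,z_2,z_3$, the element $e_{ij}$ acts by $z_i\partial_j-\frac n3\delta_{ij}$. Let $J_n\subset U$ be the annihilator of this module and put $t=-\frac n3-\frac12$. Then $\mathbf e$ acts by $Q+t-\frac12$, where the matrix $Q=(\partial_iz_j)$ satisfies $Q^2=(n+1)Q$. Hence, modulo $J_n\otimes U$,
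\[M^2\equiv-(t+\tfrac32)M+2(t^2-\tfrac14).\]
Multiply by $1$, $M$, $N$, $N^2$, take traces and use \eqref{sum3}:
\begin{gather*}
k_1\equiv6(t^2-\tfrac14),\qquad l_1\equiv-tk_1,\qquad \tr M^2N\equiv-(t+\tfrac32)k_0,\\
\tr MN^2\equiv(t-\tfrac32)k_0-(r_1+r_2+r_3),\qquad \tr M^2N^2\equiv-(t+\tfrac32)\tr MN^2+\tfrac13k_1k_2 .
\end{gather*}
Since $k_0=q_3-q_2-\frac12k_1$, this gives
\begin{equation}\label{cong}
\begin{aligned}
X&\equiv-tk_0+\tfrac12(3r_1-r_2+r_3)\equiv x,\\
Y&\equiv t(r_1+r_2+r_3)-\tfrac1{12}(k_0^2+2k_0k_1+k_1k_2)\equiv y .
\end{aligned}
\end{equation}

Define $\chi$ linearly, using the basis of Proposition \ref{prop-basis}. Let $V_\lambda$ be the irreducible module attached to a partition $\lambda$. By \eqref{cong}, every $a\in\cZ$ acts on each irreducible component of $\mathrm{Sym}^n\otimes V_\lambda$ by the corresponding value of $\chi(a)$. By the Pieri rule the components are the $V_{\lambda+\mu}$ with $\mu\in\mathbb Z_{\geq0}^3$, $|\mu|=n$, $\mu_2\leq\lambda_1-\lambda_2$ and $\mu_3\leq\lambda_2-\lambda_3$. So $n$ and the two highest weights run over the lattice points of a five-dimensional cone, and the resulting values of $(t,q_2,q_3,r_2,r_3)$ are Zariski dense. Therefore $\chi$ is multiplicative.

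Among the basis elements of degree at most $4$, only $Y$ produces the monomial $tr_2$, only $X$ produces $tq_2$, and only $r_1$ produces $t^3$. The others clearly have independent images.
\end{proof}

\subsection{Automorphisms}
The group $S_3$ acts on $R$ by permuting the three pairs $(q_i,r_i)$.

\begin{prop}\label{prop-aut}
The transpositions $(1,2)$ and $(2,3)$ extend to automorphisms of $\cZ$ such that $X\mapsto-X$ and $Y\mapsto Y$.
\end{prop}

\begin{proof}
For $(1,2)$, exchange the two tensor factors. For $(2,3)$, consider, as in \cite{CPV1}, the linear map $\sigma(a\otimes b)=(a\otimes1)\,\delta(\iota b)$. It respects the filtration and the adjoint action, so it preserves $\cZ$. If $c\in\cZ$, then
\[\sigma\bigl((a\otimes b)c\bigr)=(a\otimes1)\,\sigma(c)\,\delta(\iota b)=\sigma(a\otimes b)\,\sigma(c),\]
so $\sigma$ is multiplicative on $\cZ$. The antipode axiom gives $\sigma(\delta(b))=1\otimes\iota b$. Hence $\sigma$ is an involution and acts on $R$ as $(2,3)$.

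Moreover $\sigma$ preserves $J_n\otimes U$. Under the exchange of the indices $2$ and $3$, $x$ is odd and $y$ is even. So \eqref{cong} shows that $\sigma(X)+X$ and $\sigma(Y)-Y$ lie in $J_n\otimes U$ for all $n$. They are killed by $\chi$ and have degree at most $4$, so they vanish.
\end{proof}

\begin{definition}
An element of $R$ is \emph{of type $j$} if its degree is at most $j$, and it is symmetric under $S_3$ for $j$ even and alternating for $j$ odd.
\end{definition}

No monomial of an alternating polynomial is fixed by a transposition. So the alternating elements of degree at most $5$ are the multiples of $\sum r_1(q_2-q_3)$.

The commutators $[X,Z]$ and $[Y,Z]$ are $*$-fixed, of degrees at most $8$ and $9$. The automorphisms above fix the first and change the sign of the second. Proposition \ref{prop-basis} therefore gives
\begin{equation}\label{form}
\begin{aligned}
{}[X,Z]&=-6Y^2+b_2X^2+b_4Y+b_5X+b_8,\\
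[Y,Z]&=b_0X^3-b_2'\{X,Y\}-b_5'Y+b_6X+b_9,
\end{aligned}
\end{equation}
with $b_j$ and $b'_j$ of type $j$. Indeed, any other term would have an alternating coefficient of degree at most $3$. The Jacobi identity $[X,[Y,Z]]=[Y,[X,Z]]$ reads $b_2'\{X,Z\}+b_5'Z=b_2\{X,Z\}+b_5Z$, so that
\[b_2'=b_2,\qquad b_5'=b_5 .\]

\subsection{Uniqueness of the coefficients}
The next statement replaces all computations of high degree in $U\otimes U$.

\begin{prop}\label{prop-unique}
Let each $c_j$ be of type $j$. If $\chi$ kills one of the elements
\[\mathrm{(a)}\ \ c_j\ \ (j\leq12),\qquad \mathrm{(b)}\ \ c_2X^2+c_4Y+c_5X+c_8,\qquad \mathrm{(c)}\ \ c_0X^3+c_6X+c_9,\]
then all the coefficients of that element are zero.
\end{prop}

\begin{proof}
(a) The kernel of $\chi$ on $R$ is generated by $\Delta_1$, where $\Delta_i=27r_i^2-(4q_i-1)(q_i-1)^2$. By symmetry $c_j$ is divisible by $\Delta_1\Delta_2\Delta_3$, which has degree $18$.

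For (b) and (c) we use the node of the curve $\Delta_1=0$: both $t=\frac12$ and $t=-\frac12$ give $(q_1,r_1)=(1,0)$, that is, $k_1=l_1=0$.

(b) Write $c_5=2\alpha\sum r_1(q_2-q_3)$. Let $\beta$ be the coefficient of $r_2$ in $c_4$, and $\gamma$ that of $r_2^2$ in $c_8$. The coefficient of $r_2^2$ in the hypothesis is
\[\tfrac14c_2+\beta t+\alpha(q_1-q_3)+\gamma=0,\qquad\text{where }q_1=3t^2+\tfrac14 .\]
Here $c_2$ and $\gamma$ are polynomials in the $q_i$, symmetric in $q_1,q_3$. Hence $\beta=0$ and $\alpha=0$. Subtracting the values of the hypothesis at $t=\pm\frac12$ now gives
\[c_4\,(r_2+r_3)=c_2\,(q_2-q_3)(r_2-r_3)\qquad\text{for }k_1=0 .\]
As $c_2$ and $c_4$ do not involve the $r_i$, they are divisible by $k_1$, hence by $k_1k_2k_3$. So they vanish, and $c_8=0$ by (a).

(c) Subtracting the values at $t=\pm\frac12$ and dividing by $q_2-q_3$ gives
\[c_6=-\tfrac14c_0\bigl((q_2-q_3)^2+3(r_2-r_3)^2\bigr)\qquad\text{for }k_1=l_1=0 .\]
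The alternating element $c_9$ contains neither $r_2^3$ nor $q_1q_2q_3r_2$. So the coefficient of $r_2^3$ in the hypothesis is $-\frac18c_0+\frac38c_0$, and $c_0=0$. Then every monomial of $c_6$ in the $k_i,l_i$ involves the index $1$, and by symmetry all three indices. Thus $c_6=\alpha k_1k_2k_3$. The coefficient of $t^2q_2q_3r_2$ gives $\alpha=0$, and $c_9=0$ by (a).
\end{proof}

\section{A binary quartic and a plane cubic}\label{sec-quartic}

It remains to exhibit coefficients of the right types for which the relations hold after applying $\chi$. In this section everything is commutative, and $X$ is an indeterminate.

\subsection{The quartic}
Let $u,v,w$ be three triples, each of sum zero. We embed $R$ in the polynomials in $u,v,w$ by taking these triples as the roots of $z^3-q_iz-r_i$, for $i=1,2,3$ respectively. By \eqref{HC}, this is the specialisation to three highest weights with parameters
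\begin{equation}\label{m}
m_i=u_i-u_{i+1},\qquad m_i'=v_i-v_{i+1},\qquad m_i''=w_{i+1}-w_i\qquad(i=1,2).
\end{equation}
Introduce new coordinates $h,\xi_1,\dots,\xi_6$, with $\xi_1+\dots+\xi_6=0$, by
\begin{equation}\label{xi}
u=(t+h,\ t-h,\ -2t),\qquad \xi=(v_1-t,\ v_2-t,\ v_3-t,\ t-w_1,\ t-w_2,\ t-w_3).
\end{equation}
Then $q_1=3t^2+h^2$ and $r_1=-2t(t^2-h^2)$. So, on $R$, the morphism $\chi$ is the restriction to $h=\frac12$. The monic polynomial with roots $\xi_i$ is
\begin{align*}
g(z)&=\bigl((z+t)^3-q_2(z+t)-r_2\bigr)\bigl((z-t)^3-q_3(z-t)+r_3\bigr)\\
&=z^6+g_2z^4+2xz^3+g_4z^2+\cdots,
\end{align*}
where $x$ is as in \eqref{xy}, $g_2=-3t^2-q_2-q_3$ and $g_4=3t^4+q_2q_3+3t(r_2+r_3)$. With $\kappa=\frac12(h^2+g_2)$, define
\begin{equation}\label{Phi}
\Phi(z)=\bigl(z^3+\kappa z+\tfrac12(X+x)\bigr)^2-g(z)=h^2z^4+(X-x)z^3+(\kappa^2-g_4)z^2+\cdots .
\end{equation}
Note that $\Phi$ \emph{is symmetric in $\xi_1,\dots,\xi_6$}.

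We normalise the two classical invariants of a quartic $az^4+bz^3+cz^2+dz+e$ as
\[S=8ae-2bd+\tfrac23c^2,\qquad T=4ad^2+4b^2e-\tfrac{32}3ace-\tfrac43bcd+\tfrac8{27}c^3 .\]
A linear substitution in the associated binary form multiplies them by the fourth and sixth powers of its determinant. For $\Phi$ they have the form
\begin{equation}\label{ST}
S=P_2X^2+P_5X+P_8,\qquad T=X^4-P_6X^2-2P_9X+P_{12},
\end{equation}
since the powers $X^3$ and $X^4$ can only come from the part $(X-x)^2(X+x)^2$ of $4b^2e$. This defines homogeneous polynomials $P_j$ of degree $j$ in $u,v,w$.

\subsection{The cubic}
The quartic $\Phi$ describes the four tangents drawn to a plane cubic from one of its points. The first step of the next proof is a form of Salmon's theorem on these tangents \cite{Sa}.

\begin{prop}\label{prop-cubic}
Each $P_j$ belongs to $R$ and is of type $j$.
\end{prop}

\begin{proof}
Let $G\neq0$ be a ternary cubic form and $\mathbf p,\mathbf p',\mathbf p''$ a basis with $G(\mathbf p)=0$. Then
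\[G(\theta\mathbf p+z\mathbf p'+\mathbf p'')=\alpha\theta^2+\beta\theta+\gamma,\]
and $\frac14\beta^2-\alpha\gamma$ is a quartic in $z$. Divide its invariants $S$ and $T$ by the fourth and sixth powers of $\det(\mathbf p,\mathbf p',\mathbf p'')$. The quotients are unchanged if we add multiples of $\mathbf p$ to $\mathbf p',\mathbf p''$, transform $\mathbf p',\mathbf p''$ linearly, or rescale $\mathbf p$. They are therefore regular functions on the connected projective curve $G=0$. So they depend only on $G$.

On the space of vectors $(z;\lambda_1,\lambda_2,\lambda_3)$ with $\lambda_1+\lambda_2+\lambda_3=0$, take
\[G=z^3+\sum\lambda_2\lambda_3\bigl(q_1z+\tfrac12r_1(\lambda_2-\lambda_3)\bigr)-X\lambda_1\lambda_2\lambda_3,\]
with $\mathbf p=(-2t;0,1,-1)$, $\mathbf p'=(1;0,0,0)$ and $\mathbf p''=(0;-1,\frac12,\frac12)$. We have $G(\mathbf p)=0$, and the determinant of this basis is constant. Expanding gives
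\begin{align*}
\alpha&=(12t^2-q_1)z-2t(q_2-q_3)-\tfrac12(r_2-r_3)-X,\\
\gamma&=z^3+\tfrac14(q_1-2q_2-2q_3)z-\tfrac38(r_2-r_3)+\tfrac14X,
\end{align*}
so that $\gamma-\frac14\alpha=z^3+\kappa z+\frac12(X+x)$. At $\theta=\mp\frac12$ one of the $\lambda_i$ vanishes, and the values $\gamma+\frac14\alpha\mp\frac12\beta$ of $G$ are the two factors of $g$. Hence
\[\tfrac14\beta^2-\alpha\gamma=(\gamma-\tfrac14\alpha)^2-g=\Phi .\]
So the $P_j$ depend only on the $q_i$ and $r_i$. They are thus symmetric in each of the triples $u,v,w$, and lie in $R$.

A cyclic permutation of the pairs $(q_i,r_i)$ amounts to a cyclic permutation of the $\lambda_i$ in $G$. The transposition $(2,3)$, together with $X\mapsto-X$, amounts to $\lambda\mapsto-(\lambda_1,\lambda_3,\lambda_2)$. These substitutions have determinant $\pm1$, so they preserve $S$ and $T$. This gives the types.
\end{proof}

\subsection{The three scalar equations}

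\begin{definition}\label{def-a}
With $\nu=P_2-\frac32$, define the following elements $a_j$, of type $j$:
\begin{equation}\label{a}
\begin{gathered}
a_2=P_2-3,\qquad a_5=P_5,\qquad a_6=P_6+\tfrac23\nu^2+\tfrac12\nu+\tfrac14,\qquad a_8=P_8+\tfrac12a_6-\tfrac16\nu^2,\\
a_9=P_9+(\tfrac13\nu+\tfrac14)P_5,\qquad a_{12}=P_{12}-\tfrac14P_5^2+\tfrac13\nu P_8-\tfrac1{54}\nu^3-6a_8 .
\end{gathered}
\end{equation}
For elements $A,B,C$ of an $R$-algebra, put
\begin{align*}
\Omega(A,B,C)={}&C^2+4B^3-A^4+(12-2a_2)ABA+(8a_2-24)B^2-a_5\{A,B\}\\
&+(6a_2+a_6)A^2-2(a_6+a_8)B+(6a_5+2a_9)A .
\end{align*}
\end{definition}

\begin{prop}\label{prop-scalar}
For $h=\frac12$ we have
\[a_2x^2+a_5x+a_8=6y^2,\qquad -2x^3+a_6x+a_9=(2a_2x+a_5)y,\qquad \Omega(x,y,0)=a_{12}.\]
\end{prop}

\begin{proof}
The coefficient of $X^2$ in $S$ is $P_2=2h^2-2\kappa=q_1+q_2+q_3$. So for $h=\frac12$ we have $\kappa=-\frac12(\nu+1)$. Comparing $g_4$ with \eqref{xy} gives $\kappa^2-g_4=3c$, where $c=\frac1{12}\nu-y$. Thus, with $\varepsilon=X-x$,
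\[\Phi=\tfrac14z^4+\varepsilon z^3+3cz^2+(\kappa\varepsilon+d)z+(\tfrac14\varepsilon^2+x\varepsilon+e),\]
for some $d$ and $e$ independent of $X$, whose values will not be needed. The coefficients of $1,\varepsilon$ in $S$ and of $1,\varepsilon,\varepsilon^2$ in $T$ give
\begin{gather*}
P_2x^2+P_5x+P_8=2e+6c^2,\qquad P_5=-2d-(2\nu+1)x,\\
x^4-P_6x^2-2P_9x+P_{12}=d^2-8ce+8c^3,\\
-2x^3+P_6x+P_9=4cx+(2c-\kappa)d,\qquad 6x^2-P_6=4e+\kappa^2+2\nu c .
\end{gather*}
The last equation says that $a_6=6x^2-4e+2\nu y+\frac14\nu^2$. The first two claims follow by substitution:
\begin{align*}
a_2x^2+a_5x+a_8&=2e+6c^2-3x^2+\tfrac12a_6-\tfrac16\nu^2=6c^2+\nu y-\tfrac1{24}\nu^2=6y^2,\\
-2x^3+a_6x+a_9&=4cx+(2c-\kappa)d+(\tfrac23\nu^2+\tfrac12\nu+\tfrac14)x+(\tfrac13\nu+\tfrac14)P_5\\
&=-(4x+2d)y=(2a_2x+a_5)y .
\end{align*}
For the third, put $H=-x^4+a_6x^2+2a_9x$. Using $d^2=\bigl(\frac12P_5+(\nu+\frac12)x\bigr)^2$, we find
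\begin{align*}
H&=P_{12}-\tfrac14P_5^2-\tfrac13\nu(P_2x^2+P_5x)+8ce-8c^3\\
&=P_{12}-\tfrac14P_5^2+\tfrac13\nu P_8-8ey-2\nu c^2-8c^3 .
\end{align*}
By the first claim,
\begin{align*}
\Omega(x,y,0)&=H-6a_8-8y^3+8\nu y^2+(12x^2-2a_6)y\\
&=H-6a_8+8ey-8y^3+4\nu y^2-\tfrac12\nu^2y .
\end{align*}
This equals $a_{12}$, because $8c^3+2\nu c^2+8y^3-4\nu y^2+\frac12\nu^2y=\frac1{54}\nu^3$.
\end{proof}

\subsection{Explicit formulas}
The polynomials $P_j$ are completely defined by \eqref{Phi} and \eqref{ST}. For comparison with \cite{CPV1}, we also write them in terms of the Casimir elements.

\begin{prop}\label{prop-explicit}
With $D=\frac14\sum(q_1^2-2q_2q_3)$, we have $P_2=\sum q_1$, $P_5=2\sum r_1(q_2-q_3)$ and
\begin{align*}
P_6={}&\tfrac12\sum(r_1^2-10r_2r_3)-4q_1q_2q_3-\tfrac23DP_2,\\
P_8={}&\tfrac14\sum r_1^2(3q_2+3q_3-q_1)+\tfrac12\sum r_2r_3(13q_1-q_2-q_3)+\tfrac23D^2,\\
P_9={}&2\sum r_2r_3(r_3-r_2)+2\sum r_1q_2q_3(q_3-q_2)-\tfrac13DP_5,\\
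P_{12}={}&\tfrac1{16}\Bigl(\sum(r_1^2-2r_2r_3)\Bigr)\Bigl(\sum(r_1^2+14r_2r_3)\Bigr)+18r_1r_2r_3\sum r_1+\tfrac23DP_8-\tfrac4{27}D^3\\
&+\sum r_1^2q_2q_3(2q_2+2q_3-q_1)+2\sum r_2r_3q_1\bigl(3q_2q_3-(q_2+q_3-q_1)(q_2+q_3-2q_1)\bigr).
\end{align*}
\end{prop}

\begin{proof}
Take $t=0$, so that $r_1=0$, $x=\frac12(r_3-r_2)$, $\kappa=\frac12(q_1-q_2-q_3)$ and $\kappa^2=D+q_2q_3$. With $n=q_2r_3-q_3r_2$,
\[\Phi=q_1z^4+(X-x)z^3+Dz^2+\bigl(\kappa(X+x)+n\bigr)z+\tfrac14(X+x)^2+r_2r_3 .\]
Its invariants give
\begin{gather*}
P_5=4q_1x-2n,\qquad P_8=2(q_1+\kappa)x^2+2nx+8q_1r_2r_3+\tfrac23D^2,\\
P_6=2x^2-4r_2r_3-4q_1q_2q_3-\tfrac23DP_2,\qquad P_9=4r_2r_3x-4q_1(q_2q_3x+\kappa n)-\tfrac13DP_5,\\
P_{12}=x^4+4r_2r_3x^2+4q_1(q_2q_3x^2+2\kappa nx+n^2-4Dr_2r_3)+\tfrac23DP_8-\tfrac4{27}D^3 .
\end{gather*}
These are the stated formulas at $r_1=0$. The difference of the two sides of each formula is homogeneous, of type $j$, and divisible by $r_1$, hence by $r_1r_2r_3$. So it is zero for $j\leq9$, and a multiple of $r_1r_2r_3\sum r_1$ for $j=12$.

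Finally take all $q_i=0$ and all $r_i=1$, with $t=-\frac12$ and $h^2=-\frac34$. For $X=0$ we get $\Phi=-\frac34z^4+\frac{27}8z^2+\frac{81}{64}$. So $P_{12}=\frac{729}{16}$, which is also the value of the stated formula.
\end{proof}

\begin{rem}
Inserting these formulas in \eqref{a}, with $q_i=1+\frac12k_i$ and $r_i=\frac13l_i$, and expanding gives the polynomials $a_j$ printed in \cite[Section 4]{CPV1}. The expanded form is not used in any proof below.
\end{rem}

\section{The presentation of $Z_2(sl(3))$ and its $E_6$ symmetry}\label{sec-main}

\subsection{The presentation}
Let $\cA$ be the $R$-algebra generated by $A,B,C$ with the relations
\begin{equation}\label{rel}
\begin{aligned}
{}[A,B]&=C,\\
[A,C]&=-6B^2+a_2A^2+a_5A+a_8,\\
[B,C]&=-2A^3-a_2\{A,B\}-a_5B+a_6A+a_9 .
\end{aligned}
\end{equation}

\begin{thm}\label{thm-pres}
The map $A\mapsto X$, $B\mapsto Y$, $C\mapsto Z$ identifies $Z_2(sl(3))$ with the quotient of $\cA$ by the relation $\Omega(A,B,C)=a_{12}$.
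\end{thm}

\begin{proof}
\emph{The commutation relations.} The morphism $\chi$ kills commutators. By \eqref{form} and Proposition \ref{prop-scalar}, it therefore kills
\[(b_2-a_2)X^2+b_4Y+(b_5-a_5)X+(b_8-a_8).\]
These coefficients vanish by Proposition \ref{prop-unique}(b). In the same way $\chi$ then kills
\[(b_0+2)X^3+(b_6-a_6)X+(b_9-a_9),\]
and Proposition \ref{prop-unique}(c) applies. So $X,Y,Z$ satisfy \eqref{rel}.

\emph{The element $\Omega=\Omega(X,Y,Z)$ is central.} Put $\alpha=XZX$, $\beta=\{Y,Z\}$ and $\gamma=XYZ+ZYX$. The equality $Z=[X,Y]$ alone gives
\begin{gather*}
[X,4Y^3]=6\{Y^2,Z\}-2[Y,[Y,Z]],\qquad [X^4,Y]=2\{X^3,Z\}-\{X,[X,[X,Z]]\},\\
\{X^2,Z\}=2\alpha+[X,[X,Z]],\qquad \{X,\beta\}=2\gamma-[X,[Y,Z]],\qquad \{\{X,Y\},Z\}=2\gamma .
\end{gather*}
The relations \eqref{rel} give
\begin{gather*}
[X,[X,Z]]=-6\beta,\qquad [X,[Y,Z]]=-a_2\{X,Z\}-a_5Z,\\
[Y,[Y,Z]]=6\alpha+(a_2-12)\beta-a_6Z .
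\end{gather*}
Since $[X,Z^2]=\{[X,Z],Z\}$ and $[Z^2,Y]=-\{[Y,Z],Z\}$, we obtain
\begin{align*}
[X,Z^2+4Y^3]&=(2a_2-12)\alpha-(8a_2-24)\beta+a_5\{X,Z\}+2(a_6+a_8)Z,\\
[Z^2-X^4,Y]&=(2a_2-12)\gamma+a_5\beta-(6a_2+a_6)\{X,Z\}-(6a_5+2a_9)Z .
\end{align*}
The other terms of $\Omega$ cancel these one by one, so $[X,\Omega]=[\Omega,Y]=0$.

\emph{The value of $\Omega$.} The element $\Omega$ is central and $*$-fixed, so it lies in $R$ by Proposition \ref{prop-basis}(b). It is of type $12$ by Proposition \ref{prop-aut}. By Proposition \ref{prop-scalar} we have $\chi(\Omega-a_{12})=0$, and Proposition \ref{prop-unique}(a) gives $\Omega=a_{12}$.

\emph{There are no further relations.} Filter the quotient of $\cA$ by giving $A,B,C$ the degrees $3,4,6$. The associated graded algebra is commutative, and in it $C^2$ is a polynomial in $A$ and $B$. So the quotient is spanned over $R$ by the $A^iB^jC^\epsilon$ with $\epsilon\in\{0,1\}$. Their images form a basis of $\cZ$ by Proposition \ref{prop-basis}(a).
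\end{proof}

\subsection{The symmetry}
Let $Z_2(sl(3))^{spec}$ be the specialisation of $\cZ$ given by \eqref{m}. It is presented by the relations of Theorem \ref{thm-pres}, the $a_j$ being now polynomials in $m_i,m_i',m_i''$.

Number the Dynkin diagram of $E_6$ as a chain $1,\dots,5$, with $6$ attached to $3$. As in \cite{CPV1}, the group $W=W(E_6)$ acts on the parameters through the identification
\[(\alpha_1,\alpha_2,\alpha_3,\alpha_4,\alpha_5,\alpha_6)=(m_1,\ m_2,\ u_3+v_3+w_3,\ m_2',\ m_1',\ -m_2'')\]
of the simple roots; the highest root is then $m_1''$. With $\langle\,\cdot\,\rangle$ the average over $W$, the invariants used there are
\begin{gather*}
p_2=\tfrac32\langle m_1^2\rangle,\qquad p_5=\tfrac83\langle m_1'^2m_2'm_1''m_2''\rangle,\qquad p_6=10\langle\Pi\rangle,\\
p_8=\tfrac53\langle m_1m_1'\Pi\rangle,\qquad p_9=\tfrac{40}{27}\langle m_1m_2m_1'\Pi\rangle,\qquad p_{12}=\tfrac{20}3\langle\Pi^2\rangle,
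\end{gather*}
where $\Pi=m_1m_2m_1'm_2'm_1''m_2''$.

\begin{thm}\label{thm-sym}
The coefficients $a_j$, and hence the algebra $Z_2(sl(3))^{spec}$, are invariant under $W(E_6)$. Moreover the $P_j$ form a system of fundamental invariants, and the $a_j$ are expressed in terms of the $p_j$ by \eqref{a} and
\begin{equation}\label{Pp}
\begin{gathered}
P_2=p_2,\qquad P_5=-p_5,\qquad P_6=p_6+\tfrac19p_2^3,\\
P_8=-p_8+\tfrac1{54}p_2^4+\tfrac1{12}p_2p_6,\qquad P_9=-p_9-\tfrac1{27}p_2^2p_5,\\
P_{12}=-p_{12}+\tfrac{35}{12}p_6^2+\tfrac1{36}p_2^6+\tfrac{17}{72}p_2^3p_6-\tfrac1{18}p_2^2p_8-\tfrac7{18}p_2p_5^2 .
\end{gathered}
\end{equation}
\end{thm}

\begin{proof}
Each simple reflection other than $s_3$ permutes the entries of one of the triples $u,v,w$. It fixes the $P_j$, since these lie in $R$. The reflection $s_3$ adds $\alpha_3$ to $m_2$, $m_2'$ and $-m_2''$, and fixes $m_1,m_1',m_1''$. In the coordinates \eqref{xi} we have $\alpha_3=\xi_3-\xi_6$ and
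\[(m_1,m_2,m_1',m_2',m_1'',m_2'')=(2h,\ \xi_4+\xi_5+\xi_6-h,\ \xi_1-\xi_2,\ \xi_2-\xi_3,\ \xi_4-\xi_5,\ \xi_5-\xi_6).\]
So $s_3$ is the transposition of $\xi_3$ and $\xi_6$, and it fixes $\Phi$ itself. This proves the invariance. The second assertion is a change of basis among invariants, carried out in Appendix \ref{app}.
\end{proof}

\section{Conclusion}\label{sec-conc}

The relations of $Z_2(sl(3))$ govern the multiplicities in the Clebsch--Gordan series, yet they are fixed by tensor products without multiplicity. The $E_6$ symmetry comes from two views of one curve: the cubic $G$ displays the subsystem $A_2\times A_2\times A_2$, and the quartic $\Phi$ displays $A_5\times A_1$. It would be interesting to know whether the algebras of other missing label problems, such as the one for $su(3)\supset so(3)$, are determined in the same way by their multiplicity-free cases.

\appendix
\section{Comparison of two systems of fundamental invariants}\label{app}

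We prove the second assertion of Theorem \ref{thm-sym} by evaluation on six orbits. Averaging over the permutations of $u$ sends $m_1^2$, $m_1m_2$, $m_1^2m_2$, $m_1^2m_2^2$ to $2q_1$, $-q_1$, $\frac92r_1$, $3q_1^2$. Doing the same with $v$ and $w$, we get
\begin{equation}\label{pq}
\begin{gathered}
p_2=3\langle q_1\rangle,\qquad p_5=-12\langle r_2q_3\rangle,\qquad p_6=-10\langle q_1q_2q_3\rangle,\\
p_8=-\tfrac{135}4\langle r_1r_2q_3\rangle,\qquad p_9=-20\langle q_1^2r_2q_3\rangle,\qquad p_{12}=180\langle(q_1q_2q_3)^2\rangle .
\end{gathered}
\end{equation}

The weight lattice of $E_6$ consists of the triples $(u,v,w)$ of weights of $sl(3)$ with $u_3+v_3+w_3\in\mathbb Z$. The squared length is $2P_2$, and the class modulo the root lattice is $u_3-v_3$ modulo $\mathbb Z$. Put $\omega=\frac13(2,-1,-1)$ and $\rho=(1,0,-1)$. Up to sign and permutation, the non-zero weights of $sl(3)$ with $q\leq3$ are $\omega$, $\rho$, $2\omega$, $\omega+\rho$, $3\omega$. Their values of $(q,r)$ are
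\[(\tfrac13,\tfrac2{27}),\qquad(1,0),\qquad(\tfrac43,\tfrac{16}{27}),\qquad(\tfrac73,\tfrac{20}{27}),\qquad(3,2).\]
We list the lattice points of class $\frac13$ with $P_2=\frac23,\frac53,\frac83$, omitting $-2O_{27}$ from the third set, and then those of class $0$ with $P_2=1,2,3$. Points are given up to permutations inside $u,v,w$ and cyclic permutations of $(u,v,w)$. Subscripts count the points of each kind.
\begin{align*}
O_{27}:&\quad(\omega,-\omega,0)_{27}\\
O_{216}:&\quad(\omega,-\omega,\rho)_{162},\ \ (\omega,2\omega,0)_{27},\ \ (-2\omega,-\omega,0)_{27}\\
O_{432}:&\quad(\omega,2\omega,\rho)_{162},\ \ (-2\omega,-\omega,\rho)_{162},\ \ (\omega+\rho,-\omega,0)_{54},\ \ (\omega,-\omega-\rho,0)_{54}\\
O_{72}:&\quad(\rho,0,0)_{18},\ \ \pm(\omega,\omega,\omega)_{54}\\
O_{270}:&\quad(\rho,\rho,0)_{108},\ \ \pm(\omega,\omega,-2\omega)_{162}\\
O_{720}:&\quad(\rho,\rho,\rho)_{216},\ \ \pm(\omega,\omega,\omega+\rho)_{324},\ \ \pm(\omega,-2\omega,-2\omega)_{162},\ \ \pm(3\omega,0,0)_{18}
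\end{align*}
These sets are stable under $W$. Up to sign they contain $\varpi_1$, $\varpi_2$, $\varpi_1+\varpi_6$, $\varpi_6$, $\varpi_1+\varpi_5$, $\varpi_3$, where the $\varpi_i$ are the fundamental weights. The stabilisers of these weights have indices $27,216,432,72,270,720$, so each set is a single orbit.

Proposition \ref{prop-explicit}, applied to the first point of each row, gives the $P_j$. The weighted means \eqref{pq} give the $p_j$. The first three orbits are multiplied by $3$ to reduce denominators.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
 &3O_{27}&3O_{216}&3O_{432}&O_{72}&O_{270}&O_{720}\\\hline
P_2,\ p_2&6&15&24&1&2&3\\
P_5,\ -p_5&24&-48&204&0&0&0\\\hline
P_6&24&-465/2&-894&-1/6&0&-5/2\\
P_8&24&-1005/8&3714&1/24&0&3/8\\
P_9&32&1220&-3748&0&0&0\\
P_{12}&-48&45975/8&117105&1/216&0&-1/8\\\hline
p_6&0&-1215/2&-2430&-5/18&-8/9&-11/2\\
p_8&0&1215/4&-2430&-5/108&4/27&-1/4\\
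p_9&0&-1620&8100&0&0&0\\
p_{12}&0&885735&14171760&5/27&64/27&221/3
\end{array}
\]
The equalities \eqref{Pp} hold in every column.

The invariants of $W$ form a polynomial algebra with generators of degrees $2,5,6,8,9,12$ \cite[Chapter 3]{Hu}. In these degrees its dimensions are $1,1,2,3,2,6$, which are also the numbers of monomials in the $P_j$. In each of these degrees the monomials are linearly independent as functions on the six orbits. For degrees $5$ and $9$ this is seen on the first two columns. For degree $12$, the matrix of values of $P_2^6$, $P_2P_5^2$, $P_2^3P_6$, $P_6^2$, $P_2^2P_8$, $P_{12}$, with one row for each orbit, reduces modulo $7$ to the invertible matrix
\[\left(\begin{smallmatrix}
1&5&4&2&3&1\\
1&1&2&4&3&6\\
1&3&5&4&1&2\\
1&0&1&1&5&6\\
1&0&0&0&0&0\\
1&0&6&1&6&6
\end{smallmatrix}\right).\]
Degrees $2$, $6$ and $8$ follow on multiplying by powers of $P_2$. So the $P_j$ generate the invariants, and an invariant of one of these degrees is determined by its six values. This proves \eqref{Pp}.

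\end{document}
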